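\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\RL}{\mathcal R}
\newcommand{\Lf}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\bn}{\mathbf n}
\begin{document}

\title{Exact hidden symmetries of Harrison metrics\\ for the Schwarzschild and Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harrison transformations turn the Schwarzschild and Kerr black holes into subtracted geometries, whose hidden conformal symmetry acts in general only on the radial equation or on a five-dimensional lift. We determine all the symmetry operators, of every order, of the four-dimensional massless wave equation on these metrics. A non-minimal subtraction has only those generated by the Killing vectors and the Carter operator. A minimal one has a further operator of Runge--Lenz type, and we find a basis of its whole symmetry algebra. In the Kerr case this algebra contains time-dependent operators precisely when $T_L/T_R$ is rational. The Harrison metric of Yuan and Huang has exact $SL(2,\mathbf R)$ conformal generators. We find all its conformal Killing tensors and show that exactly those of even weight come from symmetry operators.
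\end{abstract}

\section{Introduction}

The hidden conformal symmetry of Ref.~\cite{CMS} is one of the main reasons to expect a conformal field theory description of non-extremal black holes. In the near region and at low frequency, the radial Laplacian of the Kerr black hole is the Casimir of two sets of $SL(2,\mathbf R)$ vector fields, with temperatures $T_L$ and $T_R$. Their raising and lowering generators, however, are not periodic in the azimuthal angle, and they do not commute with the angular Laplacian.

A geometric realization for the Schwarzschild black hole was given in Ref.~\cite{BCK}, where a Harrison transformation leads to the Bertotti--Robinson spacetime $AdS_2\times S^2$. For rotating black holes one has the subtracted geometry of Ref.~\cite{CL}, which also arises from Harrison transformations \cite{CG,Vir,CGS}. Its conformal symmetry becomes an isometry after a lift to $AdS_3\times S^2$. Yuan and Huang \cite{YH} used the Killing equations to relate Harrison metrics and conformal generators directly in four dimensions. For the subtracted Schwarzschild metric they obtained pseudo-conformal generators in a near-horizon limit. They asked for a method which would apply to other black holes and treat the minimal and non-minimal subtractions together.

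Exact conformal generators in four dimensions have since been studied at two special points of the one-parameter family of near-region equations in Ref.~\cite{LS}. One carries the Love symmetry \cite{CDI}. The other is again the Bertotti--Robinson spacetime, whose conformal algebra $so(4,2)$ contains the ladder symmetries \cite{Hui1,Hui2}. All these generators are of first order. For the general subtracted geometry, a conformal Killing tensor of Carter type was found in Ref.~\cite{KL}. See Refs.~\cite{RSS,GBCB} for recent work on the Love and ladder symmetries, and Ref.~\cite{LYL} for magnetic Harrison transformations.

It is then natural to ask for all the exact symmetries of these metrics, with no restriction on the order. We answer this question for a non-extremal family containing the subtracted geometries and near-region equations above. Every minimal subtraction has a second-order symmetry besides the Carter operator, and this property distinguishes it from the non-minimal ones. We give an explicit basis of its symmetry algebra. To our knowledge the full algebra was previously known only in the conformally flat Bertotti--Robinson case \cite{East}.

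Sec.~\ref{s2} reviews the metrics. In Sec.~\ref{s3} we reduce the conformal Killing equation of any rank to an ordinary differential equation and settle the non-minimal case. The new operators are constructed in Sec.~\ref{s4}, and their completeness is proved in Sec.~\ref{s5}. Sec.~\ref{s6} treats the metric of Ref.~\cite{YH}, which turns out to be exceptional. We conclude in Sec.~\ref{s7}.

\section{The Harrison metrics from subtracted geometry}\label{s2}

We begin with the metrics of Ref.~\cite{CL},
\begin{gather}
ds^2=-\frac{G}{\sqrt\Sigma}\Big(dt+\frac{a\A\sin^2\theta}{G}d\phi\Big)^2
+\sqrt\Sigma\Big(\frac{dr^2}{X}+d\theta^2+\frac XG\sin^2\theta\,d\phi^2\Big),\label{met}\\
X=r^2-2Mr+a^2,\qquad G=X-a^2\sin^2\theta,\nonumber
\end{gather}
where $\A$ is linear in $r$ and $|a|<M$. We use units with $\sqrt{M^2-a^2}=1$ and put
\begin{equation}
x=r-M,\qquad X=x^2-1,\qquad \A=\A_0+\A_1x .
\end{equation}
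The horizon is at $x=1$, and the surface gravity is $\kappa=1/(\A_0+\A_1)>0$.

For the four-charge black holes, $(\Sigma-\A^2)/G$ equals $r^2+a^2\cos^2\theta$ plus a linear function of $r$ \cite{CL}. When some of the Harrison boosts become infinite, one rescales $(\Sigma,\A,t)\to(\varepsilon^2\Sigma,\varepsilon\A,\varepsilon t)$ with $\varepsilon\to0$, and only the linear function survives. We therefore consider all the warp factors
\begin{equation}
\Sigma=\A^2+G\,(w-\A_1^2),\qquad w=w_0+w_1x,\label{warp}
\end{equation}
with real coefficients, in a region $1\le x<x_1$ where $\Sigma>0$. The subtraction is \emph{minimal} if $w=0$, so that $\Sigma$ is at most linear in $r$, and \emph{non-minimal} otherwise.

Let $K=-\nabla^2_{S^2}$ be the Carter operator, and define
\begin{equation}
Y=X\p_x,\qquad P_1=\A_0\p_t+a\p_\phi,\qquad P_2=\A_1\p_t .\label{P}
\end{equation}
The minimally coupled wave operator is then given by
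\begin{equation}
\W\equiv X\sqrt\Sigma\,\Box=Y^2-P_1^2-2xP_1P_2-P_2^2-X(K+w\,\p_t^2).\label{wave}
\end{equation}

At fixed $\kappa$, the minimal metrics give the family of Ref.~\cite{LS}. The subtracted Kerr metric has $\A=2Mr$, so that
\begin{equation}
\frac{\A_0}{\A_1}=\frac{M}{\sqrt{M^2-a^2}}=\frac{T_L}{T_R}.
\end{equation}
The Love symmetry corresponds to $\A_0=0$. If $P_1=0$ or $P_2=0$, one has the Bertotti--Robinson spacetime. It is conformally flat with zero scalar curvature, so its symmetry algebra is generated by $so(4,2)$ \cite{East}. Finally, $P_1=P_2$ gives, up to constant rescalings, the Yuan--Huang metric with $a=0$ and $\Sigma=8M^3r$.

By a \emph{symmetry operator} we mean a linear differential operator $S$, with smooth complex coefficients on a connected open part of the exterior, such that $\W S=S'\W$ for some differential operator $S'$. These form an algebra, which we always take modulo the trivial operators $S''\W$.

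The \emph{symbol} of $S$ is obtained by putting $\p_\mu\to p_\mu$ in its highest-order terms and restricting to the null cone. It is a conformal Killing tensor, that is, a homogeneous polynomial on the null cone which is constant along null geodesics. If the symbol vanishes, the order can be lowered by subtracting a trivial operator. Hence a set of symmetry operators is a basis of the algebra once its symbols are a basis of all possible symbols.

\section{Conformal Killing tensor and warp factor}\label{s3}

The conformal Killing tensors of a given rank correspond to the parallel sections of a linear connection on a bundle of finite rank, constructed from the metric \cite{BCEG,HSSS}. For an analytic metric they are therefore analytic and form a finite-dimensional space. They also extend uniquely from a connected open set to any simply connected region containing it.

Put $x=\cosh\varrho$, $\tau=\kappa t$ and $\varphi=\phi-a\tau$. Then $P_1+P_2=\p_\tau$, and $\sqrt\Sigma\,g^{-1}$ equals $\p_\varrho^2-\p_\tau^2/\sinh^2\varrho$ plus terms regular at $x=1$. So the metric is analytic in the Kruskal coordinates $U=-\varrho e^{-\tau}$, $V=\varrho e^\tau$, and it is nondegenerate because $\Sigma>0$. The exterior together with a neighborhood of the sphere $U=V=0$ is simply connected. Every local conformal Killing tensor thus extends to this region, and in particular is periodic in $\phi$.

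At a point with $U=V=0$, the field $\p_\tau=V\p_V-U\p_U$ acts diagonally on Taylor coefficients, with integer eigenvalues. Consequently it suffices to study a tensor $F$ of rank $D$ with $\p_tF=\lambda F$ and $\p_\phi F=imF$. We define its weights by
\begin{equation}
n_1=\lambda\A_0+ima,\quad n_2=\lambda\A_1,\quad n_3=m,\qquad\text{where}\quad n_1+n_2,\ n_3\in\mathbf Z.\label{wts}
\end{equation}

Write $E=p_t$, $J=p_\phi$, $y=Xp_x$, and use $P_1,P_2$ also for the symbols of Eq.~(\ref{P}). Let $L$ be the total angular momentum on the sphere and $\ell=iL$, so that $K$ has the symbol $\ell^2$. The null cone is
\begin{equation}
y^2=R\equiv P_1^2+2xP_1P_2+P_2^2+X(\ell^2+wE^2).\label{cone}
\end{equation}
We take $L,J$ as action variables on the sphere, with conjugate angles $\alpha,\beta$. On the null cone the Hamiltonian $(y^2-R)/2X$ gives
\begin{equation}
\dot x=y,\quad \dot y=\tfrac12\p_xR,\quad \dot t=-\frac{\p_ER}{2X},\quad \dot\beta=-\frac{\p_JR}{2X},\quad \dot\alpha=L.
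\end{equation}
Each Fourier component of $F$ in $\alpha$ is separately conserved and has the form
\begin{equation}
F_k=e^{\lambda t+im\beta+ik\alpha}\psi,\qquad \psi=A+yB,\qquad k\in\mathbf Z.
\end{equation}
If $F_k\ne0$, we fix $0<|J|<L$ such that $\psi\neq0$. Then $A$ and $B$ are polynomials in $E$ of degrees at most $D$ and $D-1$, with coefficients analytic in $x$. The conservation law reads
\begin{equation}
\dot\psi=\omega\psi,\qquad
\omega=\frac{n_1(P_1+xP_2)+n_2(P_2+xP_1)}{X}+\lambda wE-k\ell .\label{ode}
\end{equation}

The discriminant of $R$ as a quadratic in $E$ is $4XL^2\Sigma$, evaluated at $\sin^2\theta=J^2/L^2$. So Eq.~(\ref{cone}) is a smooth conic in $(E,y)$. Since the discriminant has a simple zero at $x=1$, a root $E_0(x)$ of $R$ cannot be constant.

Let a tilde denote $y\to-y$. Then $\tilde\psi$ obeys Eq.~(\ref{ode}) with $-\omega$ in place of $\omega$. Hence
\begin{equation}
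N(E)=\psi\tilde\psi=A^2-RB^2\label{norm}
\end{equation}
is a nonzero polynomial of degree at most $2D$ which does not depend on $x$. For generic $x$ we have $N(E_0(x))\ne0$. The ratio $\rho=\psi/\tilde\psi$ therefore satisfies
\begin{equation}
\dot\rho=2\omega\rho,\qquad \rho|_{y=0}=1.\label{rho}
\end{equation}
These conditions determine $\rho$, because the flow is generically transverse to $y=0$.

Moreover, $\rho$ is an algebraic function of $x$. Indeed, a rational function on a conic is fixed by its zeros and poles and by one nonzero value. The zeros and poles of $\rho$ lie over $E=\infty$ or over the constant roots of $N$, and $\rho=1$ at $(E_0(x),0)$. The conic and all these points are defined over the field of algebraic functions of $x$, and so is $\rho$.

Now fix a small $E\ne0$ and regard $y^2=R$ as a curve in $(x,y)$. At $E=0$ the roots of $R=a^2J^2-L^2X$ are simple. For small $E$ they remain so, and a third root, if present, is large. Taking the norm of $\rho$ down to this curve, we see that a nonzero integer multiple of $\omega\,dx/y$ is the logarithmic differential of a rational function. Thus $\omega\,dx/y$ has at most simple poles, its residues are rational, and it vanishes if it has no poles.

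If $w_1\ne0$, the curve is elliptic. The term $\lambda w_1Ex\,dx/y$ has a double pole at infinity, so $\lambda=0$. Eq.~(\ref{wts}) then gives $ma=0$ and $n_1=n_2=0$. What remains is the holomorphic form $-k\ell\,dx/y$, so $k=0$.

If $w_1=0$ and $w_0\ne0$, the residues at infinity are
\begin{equation}
\pm\frac{\lambda w_0E-k\ell}{\sqrt{\ell^2+w_0E^2}} .
\end{equation}
They are rational for all small $E\neq0$, hence constant. As the denominator is not linear in $E$, we again get $\lambda=k=0$, and then $ma=0$.

In both cases $\omega=0$, which gives $\p_xA=0$. Then $RB^2=A^2-N$ is independent of $x$ and vanishes at $E=E_0(x)$, so $B=0$. It follows that $F$ is a polynomial in $E$ whose coefficients are Killing tensors of the round sphere. The latter are polynomials in the rotation generators \cite{Thom}. For $a\ne0$ they are axisymmetric, and hence are polynomials in $J$ and $L^2$. We have obtained the following result.

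\medskip\noindent
\emph{For a non-minimal Harrison metric, the symmetry algebra is generated by $\p_t,\p_\phi,K$ if $a\ne0$, and by $\p_t$ and the rotations if $a=0$. Every conformal Killing tensor is the symbol of such an operator.}

\section{New symmetry operators from the Kepler problem}\label{s4}

From now on $w=0$. With $x=\coth\zeta$, Eq.~(\ref{wave}) becomes
\begin{equation}
\W=\p_\zeta^2-\frac{K}{\sinh^2\zeta}-2P_1P_2\coth\zeta-P_1^2-P_2^2 .
\end{equation}
This has the form of the Kepler problem in hyperbolic space \cite{IS}, with the charge and the energy replaced by operators. It suggests that we adapt the Runge--Lenz vector of spaces of constant curvature \cite{Higgs}.

Let $u=\cos\theta$, $b=(1-u^2)\p_u-u$ and $c=uK-b$. They satisfy
\begin{equation}
[K,u]=-2b,\qquad [K,b]=-2c,\qquad [K,c]=2c-2bK .
\end{equation}
We define
\begin{equation}
\RL=Yb-xc-uP_1P_2 .\label{RL}
\end{equation}
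Using $[Y,x]=X$, one finds
\begin{align}
[Y^2,\RL]&=-2X(Y+x)c,\nonumber\\
[-2xP_1P_2,\RL]&=2XP_1P_2\,b,\\
[-XK,\RL]&=2X(Y+x)c-2XP_1P_2\,b .\nonumber
\end{align}
The sum vanishes, so $[\W,\RL]=0$. For the subtracted Kerr metric, with units restored,
\begin{equation}
\sqrt{M^2-a^2}\;\RL=X\p_r\,b-(r-M)c-2M\cos\theta\,\p_t(2M^2\p_t+a\p_\phi).
\end{equation}

This operator maps a multipole $l$ to the multipoles $l+1$ and $l-1$. Up to constants, it acts on the radial function by
\begin{equation}
(l+1)Y+(l+1)^2x+P_1P_2\qquad\text{and}\qquad lY-l^2x-P_1P_2 .\label{ladder}
\end{equation}
These are the usual factorization operators of the Kepler problem. At zero frequency they reduce to the ladder operators of Ref.~\cite{Hui1}.

To find more symmetries we use the lift of Ref.~\cite{CL}. This amounts to treating $P_i=\p/\p v_i$ for $i=1,2$ and $\p_\phi$ as three independent derivatives in Eq.~(\ref{wave}). The raising and lowering generators are
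\begin{align}
H^{(1)}_\pm&=e^{\pm v_1}X^{-1/2}\big(Y\mp(xP_1+P_2)\big),\nonumber\\
H^{(2)}_\pm&=e^{\pm v_2}X^{-1/2}\big(Y\mp(xP_2+P_1)\big),\label{H}\\
H^{(3)}_\pm&=e^{\pm i\phi}(\p_\theta\pm i\cot\theta\,\p_\phi).\nonumber
\end{align}
They commute with $X^{-1}\W$. For $i=1,2$ this follows from
\begin{equation}
X^{-1}\W=H^{(i)}_\mp H^{(i)}_\pm+P_i(P_i\pm1)-K .
\end{equation}
For $\epsilon\in\{0,\pm1\}^3$, let $\RL_\epsilon$ be obtained from $\RL$ by taking the commutator with $H^{(i)}_{\epsilon_i}$ for each $\epsilon_i\ne0$. This gives 27 second-order symmetry operators in five dimensions.

Given $\bn\in\mathbf Z^3$ and $k\ge0$, we form the product, in any fixed order,
\begin{equation}
B_{\bn,k}=\prod_{j=1}^k\RL_{\epsilon(j)}\ \prod_{i=1}^3\big(H^{(i)}_{\operatorname{sgn}n_i}\big)^{\max(|n_i|-k,\,0)},\label{B}
\end{equation}
where $\epsilon_i(j)=\operatorname{sgn}n_i$ for $j\le|n_i|$ and $\epsilon_i(j)=0$ otherwise. Its order is $d(\bn,k)-k$, with
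\begin{equation}
d(\bn,k)=\sum_{i=1}^3\max(k,|n_i|).\label{d}
\end{equation}
Composing ladder operators in this way is a familiar device for superintegrable systems with rational parameters \cite{KKM}.

After all exponentials are moved to the left, $B_{\bn,k}$ depends on $v_1,v_2,\phi$ only through $e^{n_1v_1+n_2v_2+in_3\phi}$. Replace this factor by $e^{\kappa(n_1+n_2)t+in_3\phi}$, and replace $P_1,P_2$ by Eq.~(\ref{P}). All commutation relations are preserved provided $\bn$ lies in the lattice
\begin{equation}
\Lambda=\{\bn\in\mathbf Z^3:\ \A_1n_1=\A_0n_2,\quad an_3=0\}.\label{lat}
\end{equation}
Thus for $\bn\in\Lambda$ we obtain a symmetry operator of the four-dimensional metric, which we still call $B_{\bn,k}$.

We will need its symbol. The symbol of $\RL$ is $\dot x\dot u-\ddot xu$. Since the fields (\ref{H}) commute with the flow, that of $\RL_\epsilon$ is
\begin{equation}
\dot\chi\dot\eta-\ddot\chi\eta=\frac{(\ell\dot\chi-\ddot\chi)(\dot\eta+\ell\eta)}{2\ell}+(\ell\to-\ell).\label{symb}
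\end{equation}
Here $\eta$ is an $l=1$ spherical harmonic, and $\chi$ is one of $x$, $e^{\pm v_i}\sqrt X$ and $e^{\epsilon_1v_1+\epsilon_2v_2}(x-\epsilon_1\epsilon_2)$. As $\ddot\eta=\ell^2\eta$, the two terms are the Fourier components $k=\pm1$. They stay nonzero in four dimensions, because the terms $\ell y\,\p_x\chi$ and $\dot u\,\p_u\eta$ in the two factors cannot cancel. The fields (\ref{H}) have only the component $k=0$. Hence the symbol of $B_{\bn,k}$ has the components $k,k-2,\dots,-k$, and the highest one is nonzero.

\section{Symmetry algebra from conformal Killing tensors}\label{s5}

We now show that no other symmetries exist. The Bertotti--Robinson case is excluded, so $P_1$ and $P_2$ are both nonzero.

We first solve Eq.~(\ref{rho}). Consider the functions
\begin{equation}
f_1=xP_1+P_2-y,\qquad f_2=xP_2+P_1-y,\qquad f_0=x\ell^2+P_1P_2-\ell y .
\end{equation}
From Eq.~(\ref{cone}) and $\dot y=x\ell^2+P_1P_2$ one has
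\begin{gather}
f_1\tilde f_1=X(P_1^2-\ell^2),\qquad f_0\tilde f_0=(P_1^2-\ell^2)(P_2^2-\ell^2),\label{fn}\\
\dot f_1=\frac{P_1+xP_2+xy}{X}f_1,\qquad \dot f_0=-\ell f_0,
\end{gather}
and the same with $1\leftrightarrow2$. Taking the branches equal to one at $y=0$, we obtain
\begin{equation}
\rho=\Big(\frac{f_1}{\tilde f_1}\Big)^{n_1}\Big(\frac{f_2}{\tilde f_2}\Big)^{n_2}\Big(\frac{f_0}{\tilde f_0}\Big)^{k}.\label{sol}
\end{equation}

Let $\sigma=\pm1$. Over $P_i=\sigma\ell$ the null cone splits into the sheets $f_i=0$ and $\tilde f_i=0$. On the first sheet $f_0=(\sigma-1)\ell y$ and $\tilde f_0=(\sigma+1)\ell y$. By Eq.~(\ref{fn}), the order of $\rho$ along it is
\begin{equation}
n_i+\sigma k.\label{ord}
\end{equation}
When $P_1=P_2$, the loci for $i=1,2$ coincide and the two orders add.

Return to the conic with fixed $0<|J|<L$. If $P_1\ne P_2$ as linear forms, then $P_1^2\ne\ell^2$ at the points $P_2=\pm\ell$. Since $\rho$ is rational, $n_2$ must be an integer. So $\lambda$ is real, and Eq.~(\ref{wts}) gives $ma=0$ and $n_1\in\mathbf Z$. In other words, $\bn\in\Lambda$. If $P_1=P_2$, Eq.~(\ref{wts}) only gives $n_1=n_2\in\frac12\mathbf Z$.

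In either case $N=\psi\tilde\psi$ vanishes at $P_2=\sigma\ell$ to order at least $|n_2+\sigma k|$. As $\deg N\le2D$, we find $|k|\le D$. The Fourier series of $F$ is therefore finite.

Next we let $L$ and $J$ vary. With $z=(1-u^2)p_u$ and $P_3=iJ$, we have
\begin{equation}
z^2=P_3^2+(u^2-1)\ell^2 .\label{z}
\end{equation}
Let $\mathcal O$ be the ring of polynomials in $E,J,\ell,y,z$ with analytic coefficients, subject to Eqs.~(\ref{cone}) and (\ref{z}). It has the basis $1,y,z,yz$ over the polynomials in $E,J,\ell$. It has no zero divisors, since the right sides of these two equations are squarefree and not proportional.

The derivation $\Lf=L\p_\alpha$ generates the geodesic flow of the sphere. It preserves polynomials in the momenta and acts on $F_k$ as $k\ell$. The antipodal map of the sphere is an isometry acting on $F_k$ as $(-1)^k$. We may thus assume that $F$ has only the components $k,k-2,\dots,-k$ for some $k\geq0$. Then
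\begin{equation}
\Psi\equiv\ell^kF_k=\frac1{2^kk!}\prod_{j=1}^k\big(\Lf-(k-2j)\ell\big)F\label{proj}
\end{equation}
belongs to $\mathcal O$ and has degree $D+k$. The substitution $\ell\to-\ell$ turns it into $(-\ell)^kF_{-k}$, so $F_{-k}$ vanishes whenever $F_k$ does.

Suppose $\Psi\neq0$. Its ratio to its image under $y\to-y$ is given by Eq.~(\ref{sol}). Its dependence on $u$ is governed by $\Lf\Psi=k\ell\Psi$. After removing $e^{im\phi}$, this is Eq.~(\ref{ode}) with
\[
(x,y,P_1,P_2;\ n_1,n_2,k)\ \to\ (u,z,P_3,0;\ n_3,0,-k).
\]
The same argument therefore fixes the ratio of $\Psi$ to its image under $z\to-z$. This ratio has the orders $\pm(n_3-\sigma k)$ over $P_3=\sigma\ell$.

The product of the four images of $\Psi$ under the two sign changes is a nonzero polynomial in $E,J,\ell$ of degree $4\deg\Psi$. Over a plane $P_i=\sigma\ell$, the four images fall into two pairs, and within each pair the orders of vanishing differ by the amount just found. The six planes are distinct, except when $P_1=P_2$, and in that case $n_1=n_2$ and the orders add. Hence
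\begin{equation}
\deg\Psi\ \ge\ \frac12\sum_{i=1}^3\big(|n_i+k|+|n_i-k|\big)=d(\bn,k).\label{bound}
\end{equation}
This bound holds for every nonzero element of $\mathcal O$ with the same two ratios.

For $\bn\in\Lambda$, let $\Psi_0$ be the function (\ref{proj}) belonging to the symbol of $B_{\bn,k}$. By Sec.~\ref{s4} it is nonzero and attains the bound. The quotient $\Psi/\Psi_0$ is even in $y$ and in $z$, and is constant under the radial and angular flows. So it equals $c_1/c_2$, where $c_1,c_2$ are coprime polynomials in $E,J,\ell$ with constant coefficients. Expanding $c_2\Psi=c_1\Psi_0$ in the basis $1,y,z,yz$ shows that $\Psi_0/c_2\in\mathcal O$. The bound (\ref{bound}) then forces $c_2$ to be constant. Consequently
\begin{equation}
\Psi=\big[C(E,J,\ell^2)+\ell\,C'(E,J,\ell^2)\big]\Psi_0\label{div}
\end{equation}
with polynomials $C$ and $C'$.

For $k=0$, both $\Psi$ and $\Psi_0$ are even in $\ell$, so $F=C\Psi_0$. For $k\ge1$, note that the symbol of $[K,B_{\bn,k}]$ is obtained from that of $B_{\bn,k}$ by applying $-2\Lf$. Subtracting from $F$ the symbol of
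\[
B_{\bn,k}\,C(\p_t,\p_\phi,K)-\frac1{2k}[K,B_{\bn,k}]\,C'(\p_t,\p_\phi,K)
\]
removes the components $\pm k$. By induction on $k$, these symbols span all the tensors with weight in $\Lambda$. Inspection of the highest component also shows that they are linearly independent. We arrive at the main result.

\medskip\noindent
\emph{For a minimal Harrison metric other than the Bertotti--Robinson spacetime, every symmetry operator is a unique finite sum}
\begin{equation}
S=\sum_{\bn\in\Lambda}\Big(\sum_{k\ge0}B_{\bn,k}\,C_{\bn,k}+\sum_{k\ge1}[K,B_{\bn,k}]\,C'_{\bn,k}\Big),\label{main}
\end{equation}
\emph{where $C_{\bn,k}$ and $C'_{\bn,k}$ are polynomials in $\p_t,\p_\phi,K$. Unless $P_1=P_2$, every conformal Killing tensor is the symbol of such an operator.}

\medskip\noindent
For $P_1=P_2$ we still have to exclude operators with half-integer $n_1$. This is done in the next section.

Let us apply the result to the subtracted Kerr metric with $a\ne0$. If $T_L/T_R$ is irrational, then $\Lambda=0$ and the algebra is generated by $\p_t,\p_\phi,K,\RL$. The number of linearly independent conformal Killing tensors of rank $D$ is the coefficient of $s^D$ in
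\begin{equation}
\frac{1+s^3}{(1-s)^2(1-s^2)^2}.
\end{equation}
If $T_L/T_R=p/q$ in lowest terms, then $\Lambda=\mathbf Z(p,q,0)$, and time-dependent symmetries exist. By Eq.~(\ref{d}) their lowest order is exactly $p+q$, attained by $(H^{(1)}_\pm)^p(H^{(2)}_\pm)^q$. For example, $a=\sqrt3M/2$ gives operators of third order.

\section{Conformal generators for the Schwarzschild case}\label{s6}

We finally take $a=0$ and $\Sigma=8M^3r$, and restore $M$. Now $x=r/M-1=\cosh\varrho$ and $P_1=P_2=P\equiv2M\p_t$. The metric becomes
\begin{equation}
ds^2=4M^2\cosh\frac\varrho2\,\Big[-\sinh^2\frac\varrho2\,\frac{dt^2}{4M^2}+d\varrho^2+d\theta^2+\sin^2\theta\,d\phi^2\Big].
\end{equation}
The bracket is $AdS_2\times S^2$ with radii $2$ and $1$. With $\Delta=r(r-2M)$, the Killing vectors of its first factor are
\begin{equation}
V_\pm=e^{\pm t/4M}\Big(\sqrt\Delta\,\p_r\mp\frac{2Mr}{\sqrt\Delta}\p_t\Big),\qquad V_0=4M\p_t .\label{V}
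\end{equation}
They obey $[V_0,V_\pm]=\pm V_\pm$ and $[V_+,V_-]=\frac12V_0$, and they are conformal Killing vectors of the Harrison metric for all $r>2M$. Apart from an overall factor, the pseudo-conformal generators of Ref.~\cite{YH} have $M(3r-2M)$ in place of $2Mr$. The two expressions agree at the horizon.

Call $\nu=n_1+n_2=4M\lambda$ the weight of a tensor. The even weights were treated in Sec.~\ref{s5}. For odd $\nu>0$, start from the symbol of $B_{\bn,k}$ with $n_1=n_2=(\nu-1)/2$. If $\nu>2k$, multiply it by the symbol of $V_+$. If $\nu<2k$, the factor $\RL_{\epsilon(k)}$ has $\chi=x$. We then replace this factor by its Lie derivative along $V_+$, which is Eq.~(\ref{symb}) with $\chi=e^{t/4M}\sqrt X$. Negative $\nu$ is handled with $V_-$.

In each case the resulting tensor has weight $\nu$ and attains the bound (\ref{bound}). So Eq.~(\ref{div}) and the induction after it apply without change. Observe also that $\Lf$ acts on a triplet of tensors as the cross product with the angular momentum $\vec L$. Hence all the conformal Killing tensors are polynomials in $V_0,V_\pm$, the rotation generators, and the fifteen tensors (\ref{symb}) with
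\begin{equation}
\chi=x,\qquad e^{\pm t/4M}\sqrt X,\qquad e^{\pm t/2M}(x-1).\label{15}
\end{equation}

The squares of $V_\pm$ have the same symbols as the symmetry operators $S_\pm=H^{(1)}_\pm H^{(2)}_\pm$, namely
\begin{equation}
S_\pm=e^{\pm t/2M}\,\frac1{\sqrt X}\big(Y\mp(x+1)P-1\big)\,\frac1{\sqrt X}\big(Y\mp(x+1)P\big).\label{S}
\end{equation}
We now show that no symmetry operator has odd weight, whatever its order.

The operators of bounded order form a finite-dimensional space on which $\p_t$ and the rotations act. If some symbol had a part of odd weight $\nu$, there would be a nonzero rotational tensor operator $S_{i_1\dots i_j}$ proportional to $e^{\nu t/4M}$. Let $\vec\RL$ be the triplet containing $\RL$. The symbols of $\vec L$, $\vec\RL$ and $\vec L\times\vec\RL$ are generically an orthogonal frame. Contracting each index with a suitable one of these three operators, we get a nonzero rotation-invariant symmetry $S$ of weight $\nu$.

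Modulo trivial operators we can write
\begin{equation}
S=e^{\nu t/4M}(A+B\p_\varrho),
\end{equation}
where $A$ and $B$ are now polynomials in $P,K$ with coefficients depending on $\varrho$. The symmetry condition is a polynomial identity in $P$ and $K$, so we may treat them as complex numbers. Then $A+B\p_\varrho$ maps solutions of
\begin{equation}
\Phi''+\coth\varrho\,\Phi'=Q\Phi,\qquad Q=K+\frac{P_1^2+2xP_1P_2+P_2^2}{X},
\end{equation}
to solutions with $P$ replaced by $P+\nu/2$. It multiplies the Wronskian by
\begin{equation}
\Theta(P,K)=A(A+B'-B\coth\varrho)-B(A'+BQ).\label{det}
\end{equation}
This polynomial is independent of $\varrho$, since both Wronskians are proportional to $1/\sinh\varrho$.

A rotation-invariant tensor has $k=m=0$. By Eq.~(\ref{div}), the symbol of $S$ is therefore that of $V_\pm^{|\nu|}C(P,K)$, for a nonzero polynomial $C$ and with the sign of $\nu$. Give $P$ and $K$ the degrees $1$ and $2$. The leading part of $\Theta$ is that of $A^2-QB^2$, which by Eq.~(\ref{fn}) equals
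\begin{equation}
C(P,K)^2\,(P^2-K)^{|\nu|}.\label{lead}
\end{equation}

On the other hand, $S^2$ is rotation invariant with weight $2\nu$. The same description of symbols, with induction on the order, shows that $S^2$ equals $S_\pm^{|\nu|}$ times a polynomial in $P,K$. For $H^{(i)}_\pm$ the factor (\ref{det}) is $P_i(P_i\pm1)-K$, so for $S_\pm$ it is $(P(P\pm1)-K)^2$. Since these factors multiply under composition,
\begin{equation}
\Theta(P+\nu/2,K)\,\Theta(P,K)
\end{equation}
is the square of a polynomial.

Let $g(P,K)$ be an irreducible polynomial involving $P$, and let $\mu_j$ be the multiplicity of $g(P+j\nu/2,K)$ in $\Theta$. Every $\mu_j+\mu_{j-1}$ is even, and only finitely many $\mu_j$ are nonzero. So all $\mu_j$ are even, and $\Theta$ is a square times a polynomial in $K$ alone. This contradicts Eq.~(\ref{lead}) for odd $\nu$. The proof of Eq.~(\ref{main}) is now complete, and we also have the following statement.

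\medskip\noindent
\emph{The conformal Killing tensors of the Yuan--Huang metric are generated by the vectors (\ref{V}), the rotations and the fifteen rank-two tensors given by Eqs.~(\ref{symb}) and (\ref{15}). Such a tensor is the symbol of a symmetry operator of $\Box$ if and only if it contains only even weights.}

\section{Conclusion}\label{s7}

The conformal generators of a Harrison metric were studied in Ref.~\cite{YH} through the Killing equations near the horizon. Here we have solved the conformal Killing equations exactly and at every rank, for the static and rotating metrics (\ref{met}) with the warp factor (\ref{warp}). The same reduction, Eq.~(\ref{ode}), covers the minimal and non-minimal subtractions. It gives a four-dimensional characterization of the minimal ones: they are the members of the family with a symmetry beyond those generated by $\p_t$, $K$ and the rotational isometries.

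Their symmetry algebra is given by Eq.~(\ref{main}). The lattice $\Lambda$ records how much of the hidden conformal symmetry acts in four dimensions, while the operator $\RL$ is always present. Its action (\ref{ladder}) changes $l$ at fixed frequency and preserves regularity at the horizon and decay at infinity. This agrees with the quasinormal frequencies of Ref.~\cite{CGq}, which depend on $l$ and the overtone number only through their sum.

We have considered only non-extremal metrics and the minimally coupled massless scalar. In the extremal case the bifurcation sphere used in Sec.~\ref{s3} is absent, and a different argument is needed. It also remains to be seen whether $\RL$ has an analogue for the electromagnetic and gravitational perturbations.

\end{document}
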